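\documentclass[11pt,a4paper,leqno]{article}
\usepackage[DIV=11]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\textnormal{c-ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
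\newcommand{\FJ}{\operatorname{FJ}}
\newcommand{\LQ}{\operatorname{LQ}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\W}{\mathcal W}
\newcommand{\Pk}{\mathcal L}

\title{The explicit theta correspondence\\ for a quasi-split exceptional dual pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the theta correspondence for the $p$-adic dual pair $G_2\times(\PU_3\rtimes\ZZ/2\ZZ)$ in terms of the local Langlands correspondence, and we compute the big theta lift of every irreducible representation of either group.
\end{abstract}

\section*{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, let $K/F$ be a quadratic field extension, and let $\omega$ be the corresponding character of $F^\times$. Fix a three-dimensional Hermitian space $V$ over $K$. The groups
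\[
G=G_2(F)\quad\text{and}\quad G'=\PU(V)\rtimes\mathrm{Gal}(K/F)
\]
form a dual pair in the automorphism group $H$ of the quasi-split Lie algebra of type $E_6$ attached to $K$. The minimal representation $\Pi$ of $H$ defines big theta lifts $\Theta(\pi)$ and $\Theta(\tau)$ for $\pi\in\Irr(G)$ and $\tau\in\Irr(G')$. Baki\'c and Savin \cite{BS} proved Howe duality for this pair: a non-zero big theta lift has finite length and a unique irreducible quotient, written $\theta(\pi)$ or $\theta(\tau)$. Thus $\theta$ matches a subset of $\Irr(G')$ with a subset of $\Irr(G)$. They also computed lifts in cases where one of the two representations is not supercuspidal.

\smallskip
In this paper we identify the two subsets and the bijection between them, for every $p$. The $L$-group of $\PU(V)$ is the normalizer of $\SL_3(\CC)$ in $G_2(\CC)$. So the parameter of $\tau$, a three-dimensional representation $\rho$ of the Weil--Deligne group of $K$, yields a parameter of $G$, whose seven-dimensional form is
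\[
\phi_\rho=\Ind_K^F\rho\,\oplus\,\omega .
\]
We prove that $\theta(\tau)$ has parameter $\phi_\rho$ under the local Langlands correspondence of Gan and Savin \cite{GS2}, and that $\Theta(\pi)\ne0$ exactly when the parameter of $\pi$ contains $\omega$. If $\rho$ has no trivial summand, then $\tau$ always lifts. If it has one, then $\tau$ lifts exactly when its contragredient is a quotient of the Schwartz space of $V$. In particular, the second extensions considered at the end of \cite[\S6]{BS} do not lift, which settles a point left open there. We also locate $\theta(\tau)$ inside its $L$-packet. All of this is contained in Theorem \ref{thm_main}.

\smallskip
Howe duality itself is sharpened in Theorem \ref{thm_big}. With a single exception, $\Theta(\pi)$ is irreducible or zero for every $\pi\in\Irr(G)$. The same holds for $\Theta(\tau)$ when $\tau$ is tempered. For the remaining $\tau$, a non-zero $\Theta(\tau)$ is either a standard module or the quotient of one by its irreducible submodule.

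\smallskip
Parameters of $G$ are defined by means of the dual pair $G\times\PGSp_6$ in $E_7$, so we have to compare two exceptional correspondences. We do this through a Fourier--Jacobi functor, from representations of $G$ to representations of the metaplectic cover of $\SL_2$. The first correspondence turns this functor into the restriction from $\Un_3$ to $\Un_2$. We show that the second turns it into a Fourier--Jacobi functor for $\Sp_6$. When the Fourier--Jacobi module of a supercuspidal $\theta(\tau)$ is non-zero, a global argument gives its parameter, and two known cases of the Gan--Gross--Prasad conjecture give its position in the packet. The non-vanishing comes from classical theta lifts. When $\rho$ is self-dual, we also need to count packets and, in one case, to replace $K$ by another quadratic extension.

\smallskip
The closest earlier work on supercuspidal lifts is that of Alonso, He, Ray and Roset \cite{AHRR} and of Baki\'c, Horawa, Li-Huerta and Sweeting \cite{BHLS}. These papers treat one family, the members of Howe--Piatetski-Shapiro packets, and the idea of testing non-vanishing by periods of classical theta lifts appears there. The split pair $G_2\times(\PGL_3\rtimes\ZZ/2\ZZ)$ is treated in \cite{GS1,GS2}. Takanashi \cite{Ta} has recently given an endoscopic description of the packets of $G$, which we do not use. Our global argument combines the Burger--Sarnak principle, as used in \cite{Pr}, with a non-vanishing criterion for lifts to $\PGSp_6$ of the kind found in \cite[\S7]{CLR}. Like the correspondence of \cite{GS2} itself, Theorem \ref{thm_main} rests on Arthur's classification \cite{Ar}.

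\section{Preliminaries}

\subsection{Groups}

We fix a non-trivial character $\psi$ of $F$. Parabolic induction and Jacquet functors are normalized. We write $C_c(X)$ for the locally constant functions of compact support on $X$, and $\LQ$ for the Langlands quotient of a standard module. Let $K^1$ be the kernel of $N_{K/F}$, let $|z|_K=|N_{K/F}(z)|$, and let $\chi^c$ be the Galois conjugate of a character $\chi$ of $K^\times$.

Let $\widetilde\Un(V)$ be the group of linear or conjugate-linear automorphisms of $V$ which preserve $\langle v,v\rangle$. It acts by conjugation on the Jordan algebra $J$ of self-adjoint endomorphisms of $V$, and
\[
G'=\mathrm{Aut}(J)=\widetilde\Un(V)/K^1\ \supset\ G'_0=\Un(V)/K^1 .
\]
Let $\sgn$ be the non-trivial character of $G'/G'_0$. We say that $\tau\in\Irr(G')$ \emph{lies over} $\tau_0\in\Irr(G_0')$ if $\tau_0$ occurs in its restriction. The representations over $\tau_0$ are then $\tau$ and $\tau\otimes\sgn$, and these are distinct exactly when $\tau_0$ is $G'$-invariant.

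Let $\alpha$ (short) and $\beta$ (long) be the simple roots of $G$. As in \cite{BS}, the maximal parabolic subgroups are $Q_i=L_iU_i$ with $L_i\cong\GL_2(F)$. Here $U_1$ is three-step nilpotent with lower central series $U_1\supset U_1(2)\supset U_1(3)$, and $U_2$ is a Heisenberg group with center $Z$. We write $I_i$ for induction from $Q_i$. Characters of $U_2$ correspond to binary cubic forms, and the $L_2$-orbits of separable forms correspond to \'etale cubic algebras $E$. Let $\psi_E$ be a character in the orbit of $E$. Every non-trivial $\pi\in\Irr(G)$ has $\pi_{U_2,\psi_E}\neq0$ for some $E$ \cite[\S3]{GS1}.

\subsection{$L$-parameters}\label{subs_LLC}

Let $WD_F=W_F\times\SL_2(\CC)$, and let $S_n$ be the $n$-dimensional irreducible representation of $\SL_2(\CC)$. For representations of Weil--Deligne groups, $\subset$ means ``is a direct summand of''.

A parameter of $G_0'$ is determined by its restriction $\rho$ to $WD_K$, a conjugate-orthogonal representation of dimension three and determinant one \cite[\S8]{GGP}. Let $\Pk(\rho)$ be its packet \cite{Ro}. The outer automorphism carries $\Pk(\rho)$ to $\Pk(\rho^\vee)$. If $\rho$ is discrete, the members $\tau_0$ of $\Pk(\rho)$ are labelled by the characters $\eta_{\tau_0}$ of the centralizer $\mathcal S_\rho\subset\SL_3(\CC)$ of the parameter. The generic member has the trivial label. If, in addition, $\rho$ is trivial on $\SL_2(\CC)$, all members are supercuspidal.

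We use the following facts about $G$, from \cite{GS2} and \cite[\S3.5]{GS1}. A parameter is determined by the associated seven-dimensional representation, and we identify the two. Write $\phi_\pi$ for the parameter of $\pi$, and $\Pk(\phi)$ for the packet of $\phi$. Discrete series correspond to discrete parameters. Every other packet consists of the summands of a representation induced from a tempered one, or of a single Langlands quotient. It has at most two members, and if it has two then exactly one is generic. The parameters attached in this way to $I_1(\sigma)$ and $I_2(\sigma)$ are, respectively,
\begin{equation}\label{eq_Levi}
\phi_\sigma\oplus\phi_\sigma^\vee\oplus\mathrm{Ad}\,\phi_\sigma
\qquad\text{and}\qquad
\phi_\sigma\oplus\phi_\sigma^\vee\oplus\det\phi_\sigma\oplus\det\phi_\sigma^{-1}\oplus1 .
\end{equation}

Let $\Pi_7$ be the minimal representation of split $E_7$, and let $\Theta_7$, $\theta_7$ be the big and small lifts from $G$ to $\PGSp_6$. Howe duality holds for this pair. If $\Theta_7(\pi)\neq0$, then the summands of $\theta_7(\pi)|_{\Sp_6}$ have parameter $\phi_\pi$. Now let $\phi$ be discrete with $1\not\subset\phi$. Then $\phi$ is discrete for $\Sp_6$ as well, so its centralizer $\mathcal S_\phi\subset G_2(\CC)$ is an elementary abelian $2$-group. Every $\pi\in\Pk(\phi)$ lifts to $\PGSp_6$. Its label $\eta_\pi$, defined through the packets of \cite{Xu}, is the restriction to $\mathcal S_\phi$ of Arthur's label of any summand of $\theta_7(\pi)|_{\Sp_6}$. The map $\pi\mapsto\eta_\pi$ is a bijection from $\Pk(\phi)$ to the characters of $\mathcal S_\phi$, and the generic member has the trivial label.

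The group $\SL_3(\CC)\rtimes\ZZ/2\ZZ$ is the stabilizer in $G_2(\CC)$ of a non-isotropic line in $\CC^7$, on which it acts by the sign character. Hence the parameters $\phi_\rho=\Ind_K^F\rho\oplus\omega$ are exactly those which contain $\omega$. By \cite[Lemma 2.4(i)]{GS2}, applied over $K$, the parameter $\phi_\rho$ determines the set $\{\rho,\rho^\vee\}$.

\begin{lem}\label{lem_S}
The parameter $\phi=\phi_\rho$ is discrete if and only if $\rho$ is discrete and $1\not\subset\rho$. In that case $1\not\subset\phi$, and the index of $\mathcal S_\rho$ in $\mathcal S_\phi$ is two if $\rho\cong\rho^\vee$ and one otherwise.
\end{lem}
\begin{proof}
The criterion follows from $\mathfrak g_2=\mathfrak{sl}_3\oplus\Ind_K^F\rho$, and $1\not\subset\phi$ follows from Frobenius reciprocity. As $\phi$ is then multiplicity free, $\mathcal S_\phi$ preserves the line $\omega$, so it lies in $\SL_3(\CC)\rtimes\ZZ/2\ZZ$. Conjugation by the non-identity component changes $\rho$ to $\rho^\vee$. Since $\rho$ determines the parameter up to $\SL_3(\CC)$-conjugacy, $\mathcal S_\phi$ meets that component exactly when $\rho\cong\rho^\vee$.
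\end{proof}

\subsection{Principal series}\label{subs_ps}

Write a character of $K^\times$ as $\chi=\chi_0|\cdot|_K^{s}$, with $\chi_0$ unitary and $s=s(\chi)$ real. Let $I(\chi)$ be the corresponding principal series of $G_0'$, with the conventions of \cite{BS}. Its summands (if $s=0$) or its Langlands quotient (if $s>0$) have parameter
\[
\rho_\chi=\chi\oplus\chi^c\chi^{-1}\oplus(\chi^c)^{-1}.
\]
Note that $1\subset\rho_\chi$ if and only if $\chi=\chi^c$. Let $\nu(\chi)\in\Irr(\GL_2(F))$ have parameter $\Ind_K^F\chi$. It is supercuspidal if $\chi\neq\chi^c$, and equals $\mu\times\mu\omega$ if $\chi=\mu\circ N_{K/F}$. By \eqref{eq_Levi}, the parameter attached to $I_1(\nu(\chi))$ is $\phi_{\rho_\chi}$.

The reducibility results below are due to Keys for $G'_0$ (see \cite[\S12.2]{Ro}) and to Mui\'c \cite{Mu} for $G$ (see \cite[\S3]{GS1}). Characters of order three behave differently from what is stated in \cite[Proposition 5.1]{BS}, so we shall not rely on \S5 of that paper.

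Let $s=0$. Then $I(\chi)$ and $I_1(\nu(\chi))\cong I_1(\nu(\chi^{-1}))$ are semisimple and multiplicity free, of length at most two.
\begin{itemize}
\item $I(\chi)$ reduces if and only if $\chi|_{F^\times}=1$ and $\chi^3\neq1$.
\item If $\chi\neq\chi^c$, then $I_1(\nu(\chi))$ reduces if and only if $\nu(\chi)$ is self-dual with non-trivial central character, and the image of its parameter is not of order six. Equivalently, $I(\chi)$ reduces or $\chi^2=1$.
\item If $\chi=\mu\circ N_{K/F}$, then $I_1(\nu(\chi))$ reduces if and only if $\mu^2=1$ and $\mu\neq1,\omega$. Equivalently, $I(\chi)$ reduces.
\end{itemize}

Let $s>0$. Then $I(\chi)$ reduces exactly in the four cases of the table. It then has length two, with a non-generic quotient and a generic discrete series $\delta(\chi)$ as submodule.
\[
\begin{array}{c|l|l|l}
s&\chi_0&\text{parameter $\rho$ of }\delta(\chi)&D(\chi)\\ \hline
1/2&\chi_0|_{F^\times}=\omega,\ \chi_0^2\neq1&\chi_0S_2\oplus\chi_0^{-2}&\delta_Q(\nu(\chi_0))\\
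1/2&\chi_0=\mu\circ N_{K/F},\ \mu^2=\omega&\chi_0S_2\oplus1&I_2(\mathrm{st}_\mu)\\
1&\chi_0|_{F^\times}=1,\ \text{of order }3&\chi_0S_3&\pi_{\rm gen}[\nu(\chi_0)]\\
1&\chi_0=1&S_3&\pi_{\rm gen}[\omega]
\end{array}
\]
The last column uses the names of \cite[\S3]{GS1}. In each case $D(\chi)$ is the unique irreducible submodule of $I_1(\nu(\chi))$ and its only tempered constituent. It is generic, with parameter $\phi_\rho$. In the first three cases $I_1(\nu(\chi))$ has length two. In the last case it has four constituents: $D(\chi)$, the Langlands quotient
\[
\pi_+=\LQ I_1(\nu(|\cdot|_K)),
\]
and $\pi_i=\LQ I_i(\mathrm{st}_\omega|\det|^{1/2})$ for $i=1,2$. The representation $I_2(\omega|\det|^{1/2})$ has length two, with socle $\pi_1$ and quotient $\pi_+$.

\subsection{The minimal representation}\label{subs_min}

For a finite length representation $Y$ of $G_0'$ put $\Theta_0(Y)=(\Pi\otimes Y^\vee)_{G_0'}$. This contravariant functor turns injections into surjections. If $\tau_0$ is irreducible, then $\Theta_0(\tau_0)$ is the direct sum of the $\Theta(\tau)$ with $\tau$ over $\tau_0$. We collect what we need from \cite{BS}.

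\medskip\noindent
\textbf{(A) Howe duality} \cite[Theorem 4.1]{BS}. Non-zero big theta lifts have finite length and a unique irreducible quotient, and $\theta$ preserves temperedness in both directions.

The big lift of a supercuspidal representation is therefore irreducible or zero. Indeed, a supercuspidal isotypic component is a direct summand of the unitarizable representation $\Pi$, so the lift is semisimple. The same remark applies to $\Theta_7$.

\medskip\noindent
\textbf{(B) Periods} \cite[Corollary 4.6, Lemmas 4.7 and 4.11]{BS}. A Shalika functional for $G'$ is a Whittaker functional fixed by the Galois involution. The representation $\Theta(\tau)$ is generic if and only if $\tau$ has a Shalika functional. If $\pi$ is tempered and generic, the space of Shalika functionals on $\Theta(\pi)$ has dimension at most one.

Let $M_2N_2$ be the Heisenberg parabolic subgroup of $H$, so that $Z\subset U_2\subset N_2$. Let $\Omega\subset F\oplus J\oplus J\oplus F$ be the minimal $M_2$-orbit of characters of $N_2$. The kernel of $\Pi_Z\to\Pi_{N_2}$ is $C_c(\Omega)$, on which $G'$ acts by translation (see also \cite[\S8]{GS3}). For $x\in J$, let $\psi_x$ be the character $(1,x,x^{\#},\det x)\in\Omega$. The space $\Hom_{N_2}(\Pi,\psi_x)$ is spanned by a functional $\ell_x$, and $x\mapsto\ell_x(\varphi)$ is locally constant for $\varphi\in\Pi$. The restriction of $\psi_x$ to $U_2$ corresponds to the characteristic polynomial of $x$. If $E=F[t]/(f)$ is \'etale, the $\ell_x$ give an isomorphism of $G'$-modules
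\begin{equation}\label{eq_FC}
\Pi_{U_2,\psi_E}\cong C_c(\{x\in J:\ \det(t-x)=f\}).
\end{equation}
This description also holds for $K=F\times F$.

\medskip\noindent
\textbf{(C) The Jacquet module for $G'$} \cite[Proposition 3.3 and \S3.4]{BS}. Let $B'$ be the Borel subgroup of $G'$. Its Levi factor is $\mathrm{GO}(K)=K^\times\rtimes\ZZ/2\ZZ$. There is an exact sequence
\[
0\to I_1(\widetilde\W)\to r_{B'}(\Pi)\to(\pi_+\oplus\pi_-)\boxtimes|\cdot|_K\to0,
\]
where the last term is written as a $G\times K^\times$-module. Here $\widetilde\W$ is the similitude Weil representation of $\GL_2(F)\times\mathrm{GO}(K)$, compactly induced from $C_c(K)$. Its $(K^\times,\chi)$-coinvariants are $\nu(\chi^{-1})$. The sum $\pi_+\oplus\pi_-$ is the restriction to $G$ of the minimal representation of $\mathrm{Spin}_8^{F\times K}$. The summand $\pi_-$ is supercuspidal and non-generic, and $(\pi_-)_{U_2,\psi_{F\times K}}\neq0$ \cite{HMS,GGJ}. By Frobenius reciprocity we get an exact sequence
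\begin{equation}\label{eq_ps1}
I_1(\nu(|\cdot|_K^{-1}))\to\Theta_0(I(|\cdot|_K))\to\pi_+\oplus\pi_-\to0,
\end{equation}
and
\begin{equation}\label{eq_ps}
\Theta_0(I(\chi))\cong I_1(\nu(\chi^{-1}))\qquad\text{for }\chi\neq|\cdot|_K .
\end{equation}

\medskip\noindent
\textbf{(D) The Jacquet modules for $G$} \cite[Propositions 3.1, 3.2 and \S6]{BS}. The $L_i\times G_0'$-module $r_{Q_i}(\Pi)$ has a finite filtration whose pieces are of the following kinds.
\begin{enumerate}[(a)]
\item Pieces on which $G_0'$ acts trivially. For $i=2$, the quotient $\omega|\det|^{1/2}$ is one of them.
\item Pieces induced from an $L_i\times K^\times$-module $Y$ along the Borel subgroup of $G_0'$. For some $m>0$, the elements $(t^m,t)$ with $t\in F^\times$ act on $Y$ by a unitary character.
\item For $i=2$ only, the minimal representation of $M_2$, on which the center of $L_2$ acts by $\omega$.
\end{enumerate}
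In (b), $m=1$ for $Y=\widetilde\W$. The other pieces of this kind come from functions on a line, which a central element $t\in L_i$ scales by $t^{-1}$ and $z\in K^\times$ scales by $N_{K/F}(z)$. For these $m=2$.

\medskip\noindent
\textbf{(E) Known lifts} \cite[Propositions 4.2, 4.3 and 6.1]{BS}. The non-tempered representations of $G$ which occur are the $\pi=\LQ I_1(\nu(\chi))$ with $s(\chi)>0$. For such $\pi$, the lift $\Theta(\pi)$ is a non-zero quotient of a standard module $I(\chi)^+$ of $G'$. This module is an extension of $I(\chi)$ if $\chi=\chi^c$, and is induced from $I(\chi)$ otherwise.

If $\sigma$ is a discrete series representation of $\GL_2(F)$ with central character $\omega$, then every summand of $I_2(\sigma)$ equals $\theta(\tau)$ for some $\tau$ over $\Pk(\phi_\sigma|_{WD_K}\oplus1)$.

\section{Fourier--Jacobi modules}\label{sec_FJ}

\subsection{The functors}

Let $W$ be a symplectic plane, $\mathcal H$ its Heisenberg group, and $\Mp_2$ the metaplectic cover of $\SL(W)$. For a quadratic space $A$, let $\W_A=C_c(A)$ be the Weil representation of $\Mp_2\times\Or(A)$ attached to $\psi$. We write $\W_1$ for $\W_{\langle1\rangle}$, regarded as a representation of $\Mp_2\ltimes\mathcal H$.

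Identify $Q_1^{\rm der}/U_1(3)$ with the Jacobi group $\SL(W)\ltimes\mathcal H$. For a smooth representation $\pi$ of $G$, define a genuine representation of $\Mp_2$ by
\[
\FJ(\pi)=(\pi\otimes\overline{\W_1})_{U_1}.
\]
In $\Sp_6$, with roots $\pm\epsilon_i\pm\epsilon_j$, let $R$ be the unipotent radical of the parabolic subgroup with Levi factor $\GL_1^2\times\SL_2$. It has the quotient $F\times\mathcal H$, where $F$ is the root group of $\epsilon_1-\epsilon_2$ and $\mathcal H$ is generated by those of $\epsilon_2\pm\epsilon_3$. For a smooth representation $\sigma$ of $\Sp_6$, put
\[
\FJ(\sigma)=(\sigma\otimes\overline{\psi\boxtimes\W_1})_R .
\]
Every algebraic automorphism of the Jacobi group comes from $\GL(W)\ltimes\mathcal H$, so it is realized by a conjugation in $G$, and also in $\PGSp_6$. Hence, for representations of these two groups, $\FJ$ does not depend on the identifications chosen.

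\begin{lem}\label{lem_FJE}
If $\pi$ is a representation of $G$ with $\FJ(\pi)\neq0$, then $\pi_{U_2,\psi_E}\neq0$ for an \'etale $E$ which is not a field.
\end{lem}
\begin{proof}
The conjugates of the root group $U_\beta$ generate $\Mp_2$. So $\FJ(\pi)$, being genuine, has non-zero coinvariants for some non-trivial character of $U_\beta$. The Schr\"odinger model of $\W_1$ identifies them with the coinvariants of $\pi$ for a character of $U_2$ which is non-trivial on $U_\beta$ and $U_{2\alpha+\beta}$, and trivial on the other root groups. Its cubic form is $aX^3+bXY^2$ with $ab\neq0$.
\end{proof}

Let $\dim A=3$. By \cite{Wa}, an irreducible representation of $\SO(A)$ has exactly one extension $\xi$ to $\Or(A)$ which occurs in $\W_A$. Let $\vartheta(\xi)\in\Irr(\Mp_2)$ be its lift, and $\phi_\xi\colon WD_F\to\SL_2(\CC)$ its parameter. With the conventions of \cite{GGP,At}, the parameter of $\vartheta(\xi)^\vee$ relative to $\psi$ is the twist of $\phi_\xi$ by the discriminant character of $\langle1\rangle\oplus A$.

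\subsection{The group $E_6$}

Let $e\in J$ be an idempotent of rank one, and let $V_e=\ker e$. There are two $G'$-orbits of such $e$, according to whether the Hermitian plane $V_e$ is isotropic or not. The stabilizer $G'_e$ is $\Un(V_e)\rtimes\ZZ/2\ZZ$. The self-adjoint endomorphisms of $V_e$, with the form $\det$, make up a quadratic space $\langle1\rangle\oplus A_e$ with discriminant character $\omega$, where $A_e$ is the trace zero part. Conjugation gives a map $G'_e\to\Or(A_e)$. It identifies $\Un(V_e)$, modulo its center, with a subgroup of index two in $\SO(A_e)$.

By \cite[\S3.1.1]{BS},
\[
\Pi_{U_1(2),\psi}\cong\bigoplus_e\cind_{G'_e}^{G'}\W_{\langle1\rangle\oplus A_e},
\]
where $U_1$ acts through the Heisenberg group of $W\otimes\langle1\rangle$. No character of $G'_e$ intervenes, because the Schr\"odinger models here arise by restricting functions in $C_c(\Omega)$ to a subset. Therefore
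\begin{equation}\label{eq_FJ6}
\FJ(\Theta(\tau))\cong\bigoplus_e(\W_{A_e}\otimes\tau^\vee)_{G'_e}.
\end{equation}

\begin{defn}
Let $M\colon WD_F\to\SL_2(\CC)$ be a tempered parameter. A tempered $\tau\in\Irr(G')$ is \emph{$M$-distinguished} if $\Hom_{G'_e}(\tau\otimes\xi,\CC)\neq0$ for some $e$ and some $\xi\in\Irr(\Or(A_e))$ which occurs in $\W_{A_e}$ and has parameter $M\otimes\omega$.
\end{defn}

\begin{prop}\label{prop_FJ6}
If $\tau$ is $M$-distinguished, then $\FJ(\Theta(\tau))$ has an irreducible tempered quotient whose contragredient has parameter $M$. In particular $\Theta(\tau)\neq0$.
\end{prop}
\begin{proof}
We have $\bar\tau\cong\tau^\vee$ and $\bar\xi\cong\xi^\vee\cong\xi$. So complex conjugation gives $(\xi\otimes\tau^\vee)_{G'_e}\neq0$, and $\vartheta(\xi)$ is a quotient of \eqref{eq_FJ6}.
\end{proof}

\subsection{The group $E_7$}

\begin{prop}\label{prop_FJ7}
For every $\pi\in\Irr(G)$ we have $\FJ(\Theta_7(\pi^\vee))\cong\FJ(\pi)$.
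\end{prop}
\begin{proof}
We compute $\FJ(\Pi_7)$, taken with respect to $\Sp_6$. Let $\OO$ be the split octonions, with norm $n$ and trace zero subspace $\OO_0$. Under the torus of $\PGSp_6$, the Lie algebra of $E_7$ has a root system of type $C_3$, with short root spaces $\OO$ and long root spaces $F$. The roots $\epsilon_i+\epsilon_j$ ($i\le j$) span the abelian unipotent radical $\mathcal N$ of a maximal parabolic subgroup. Its dual is the space $\mathbb J$ of Hermitian $3\times3$ matrices over $\OO$. By \cite[Theorem 1.1]{MS}, the kernel of $\Pi_7\to(\Pi_7)_{\mathcal N}$ is $C_c$ of the set of rank one matrices. On this space $\mathcal N$ acts by characters, and the derived group of the Levi factor acts by translation.

\emph{The root $2\epsilon_2$.} Taking $\psi$-coinvariants for this root group restricts functions to the rank one matrices with middle entry $1$. These are
\begin{equation}\label{eq_X}
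X(y,x)=\begin{pmatrix}n(y)&\bar y&\bar yx\\ y&1&x\\ \bar xy&\bar x&n(x)\end{pmatrix},\qquad y,x\in\OO .
\end{equation}
The root groups of $E_7$ for $\epsilon_2\pm\epsilon_1$ and $\epsilon_2\pm\epsilon_3$ act on $C_c(\OO)\otimes C_c(\OO)$ by characters and translations, in $y$ and $x$ respectively. The group $\SL_2$ attached to $2\epsilon_3$ centralizes the first pair of root groups and normalizes the Heisenberg group generated by the second. By the Stone--von Neumann theorem, it acts through the Weil representation $\W_{\OO}$ in the variable $x$. The subgroup $\mathcal H$ acts through the factor $\W_1$ of $\W_\OO=\W_1\otimes\W_{\OO_0}$.

\emph{The roots involving $\epsilon_1$.} Taking coinvariants for $2\epsilon_1$ and $\epsilon_1+\epsilon_2$ in $\Sp_6$ imposes $n(y)=0$ and $y\in\OO_0$. An element $u(t)$ of the root group of $\epsilon_1-\epsilon_2$ adds $t$ times the first row and column of \eqref{eq_X} to the second. Thus it fixes $y$ and sends $x$ to $x-t\,yx$. It acts trivially on the fiber over $y=0$, so this fiber contributes nothing. The remaining $y$ form one $G$-orbit, and we fix $y$ with stabilizer $Q_1^{\rm der}$. The root groups of $\epsilon_1\pm\epsilon_3$ act on the fiber $\W_\OO$ through the isotropic subspace $W\otimes y$, so their coinvariants are
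\[
\W_{y^\perp/Fy}=\W_1\otimes\W_A,\qquad A=(y^\perp\cap\OO_0)/Fy .
\]
Tensoring with $\overline{\W_1}$ and taking $\mathcal H$-coinvariants leaves $\W_A$. It remains to take the $\psi$-coinvariants of $\W_A$ for the group $u(F)$.

\emph{The mixed model.} The five-dimensional space $A$ contains the isotropic plane $Y=\{x\in\OO_0:yx=0\}/Fy$. Since $\langle1\rangle\oplus A$ is hyperbolic, $Y^\perp/Y\cong\langle-1\rangle$. Let $U(Y)$ be the unipotent radical of the stabilizer of $Y$ in $\SO(A)$. The action on $A$ identifies $Q_1^{\rm der}/U_1(3)$ with $\SL(Y)\ltimes U(Y)$. The map $x\mapsto yx$ is a skew-adjoint endomorphism of $A$ with image $Y$, so $u(F)$ is the center of $U(Y)$.

In the mixed model, $\W_A=C_c(\Hom(Y,W))\otimes\W_{\langle-1\rangle}$. For a suitable volume form on $Y$, the element $u(t)$ acts at $h\in\Hom(Y,W)$ by $\psi(t\det h)$. The $\psi$-coinvariants are thus obtained by restricting to $\det h=1$, a principal homogeneous space for $\SL(Y)$. A point $h$ of this space identifies $\SL(Y)\ltimes U(Y)$ with the Jacobi group, which acts on the fiber at $h$ by $\W_{\langle-1\rangle}\cong\overline{\W_1}$. Altogether,
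\[
\FJ(\Pi_7)\cong\cind_{\Mp_2\ltimes U_1}^{\Mp_2\times G}\overline{\W_1},
\]
with $\Mp_2$ embedded diagonally. Now tensor with $\pi$ and take $G$-coinvariants.
\end{proof}

\subsection{Root numbers}

Let $\phi$ be a discrete parameter of $G$ with $1\not\subset\phi$. For $a\in\mathcal S_\phi$, let $\phi^a$ be the $(-1)$-eigenspace of $a$. If $a\neq1$, then $\phi^a$ has dimension four and trivial determinant, since the centralizer of $a$ in $G_2(\CC)$ is $\SO_4(\CC)$. For tempered $M\colon WD_F\to\SL_2(\CC)$, set
\[
\varepsilon_M(a)=\varepsilon(\tfrac12,\phi^a\otimes M,\psi).
\]

\begin{prop}\label{prop_labelG}
Let $\pi\in\Pk(\phi)$ be supercuspidal. If $\FJ(\pi)$ has an irreducible tempered quotient whose contragredient has parameter $M$, then $\eta_\pi=\varepsilon_M$.
\end{prop}
\begin{proof}
Since $\Theta_7(\pi)$ is irreducible, complex conjugation gives $\Theta_7(\pi^\vee)\cong\theta_7(\pi)^\vee$. By \cite[Chapter 4]{MVW}, this has the same $\Sp_6$-summands as $\theta_7(\pi)$. By Proposition \ref{prop_FJ7}, the given quotient of $\FJ(\pi)$ is a quotient of $\FJ(\sigma)$ for one of these summands $\sigma$. The Gan--Gross--Prasad conjecture for tempered parameters of $\Sp_6\times\Mp_2$ is known, by \cite{At} and \cite[Theorem 19.1]{GGP}. It says that the label of such a $\sigma$ takes the value $\varepsilon(\frac12,\phi^a\otimes M,\psi)\det\phi^a(-1)$ at $a$.
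\end{proof}

\begin{prop}\label{prop_labelU}
Suppose that $\phi_\rho$ is discrete, and let $M$ be tempered.
\begin{enumerate}[(i)]
\item Some $\tau$ over $\Pk(\rho)$ is $M$-distinguished.
\item If $\tau$ is $M$-distinguished and lies over $\tau_0\in\Pk(\rho)$, then $\eta_{\tau_0}=\varepsilon_M|_{\mathcal S_\rho}$.
\end{enumerate}
\end{prop}
\begin{proof}
As $G'=G'_0G'_e$, Frobenius reciprocity gives
\begin{equation}\label{eq_Frob}
\Hom_{\Un(V_e)}(\tau_0\otimes\xi,\CC)=\bigoplus_{\tau\text{ over }\tau_0}\Hom_{G'_e}(\tau\otimes\xi,\CC).
\end{equation}
As $e$ varies, the summands of the restrictions to $\Un(V_e)$ of the $\xi$ with parameter $M\otimes\omega$ form the Vogan packet of $\Un_2$ with parameter $M_K=M|_{WD_K}$. Up to scaling, the pairs $V_e\subset V$ are the relevant pure inner forms of $\Un_2\subset\Un_3$. By the Gan--Gross--Prasad conjecture for these groups \cite{BP}, the left side of \eqref{eq_Frob} is non-zero for some such $\xi$ and some $\tau_0\in\Pk(\rho)$. This proves (i). Moreover, whenever it is non-zero,
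\[
\eta_{\tau_0}(a)=\varepsilon(\tfrac12,\rho^a\otimes M_K,\psi^K),\qquad \psi^K(z)=\psi(\mathrm{Tr}\,\delta z),
\]
for an element $\delta\in K^\times$ of trace zero.

Let $1\neq a\in\mathcal S_\rho$. Then $\rho^a$ has dimension two and $\det\rho^a$ is trivial on $F^\times$. Replacing $\psi^K$ by $\psi\circ\mathrm{Tr}$ changes the root number by $\det\rho^a(\delta^2)=1$. Inducing to $WD_F$ changes it by $\lambda(K/F,\psi)^4=1$. Since $\phi_\rho^a=\Ind_K^F\rho^a$, we get (ii).
\end{proof}

\section{Vanishing and non-vanishing}\label{sec_van}

Let $W^+$ and $W^-$ be the split and the anisotropic skew-Hermitian planes over $K$. Let $\W^\pm$ be the Weil representation of $\Un(V)\times\Un(W^\pm)$, with the splitting over $\Un(V)$ defined by the trivial character of $K^\times$. Then $\W^+=C_c(V)$, and $\Un(V)$ acts by translation. We let $\widetilde\Un(V)$ act in the same way. Let $\tau_0\in\Pk(\rho)$. The description of theta lifts in almost equal rank \cite[Theorem 4.4]{GI} gives:
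\begin{equation}\label{eq_classical}
\begin{aligned}
&\text{if $1\subset\rho$, then $\tau_0$ is a quotient of $C_c(V)$ or of $\W^-$;}\\
&\text{if $1\not\subset\rho$, then $\tau_0$ is a quotient of $C_c(V\oplus V)$.}
\end{aligned}
\end{equation}
The second line says that $\tau_0$ lifts to $\Un(2,2)$.

\begin{prop}\label{prop_van}
Let $\tau$ lie over $\tau_0$. If $\tau^\vee\otimes\sgn$ is a quotient of $C_c(V)$, or if $\tau_0^\vee$ is a quotient of $\W^-$, then $\Theta(\tau)=0$.
\end{prop}
\begin{proof}
Suppose $\Theta(\tau)\neq0$. By (E), $\theta(\tau)$ is not the trivial representation, so it has a non-zero coefficient for some \'etale $E$. By \eqref{eq_FC}, $\tau^\vee$ then has a functional invariant under the stabilizer of some $x\in J$ with $F[x]\cong E$.

Write $E=\prod E_i$ as a product of fields. Then $V$ is free of rank one over $E\otimes K$, so $V=\bigoplus V_i$ with $V_i\cong E_i\otimes K$, a quadratic plane over $E_i$. The stabilizer of $x$ in $\widetilde\Un(V)$ contains $T=\prod\SO(V_i)$, and the conjugation $c$ of $E\otimes K$, which is a reflection on each $V_i$.

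The determinant character of $\Or(V_i)$ is not a quotient of $C_c(V_i)$, since it first occurs for $\Sp_4$ \cite{SZ}. Hence $c$ acts trivially on $C_c(V)_T=\bigotimes C_c(V_i)_{\SO(V_i)}$. This shows that $\tau^\vee\otimes\sgn$ is not a quotient of $C_c(V)$.

Next, choose $i$ with $[E_i:F]$ odd. Then $E_i\otimes K$ is a field and $W^-\otimes E_i$ is anisotropic. On the factor $\SO(V_i)=\Un_1(E_i)$ of $T$, the representation $\W^-$ is a multiple of the Weil representation for $\Un_1\times\Un(W^-\otimes E_i)$ over $E_i$. The splitting is again the one defined by the trivial character: it is read off from the Siegel Levi factor of the doubled group, where restriction of scalars composes the character with the norm. The trivial character of $\Un_1$ occurs in the split tower in dimension zero, so it first occurs in the other tower in dimension four \cite{SZ}. Thus $(\W^-)_T=0$.

This holds for every $x$. So if $\tau_0^\vee$ were a quotient of $\W^-$, then neither it nor its conjugate would have a $T$-invariant functional, a contradiction.
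\end{proof}

\begin{cor}\label{cor_van}
Let $\tau$ lie over $\tau_0\in\Pk(\rho)$, with $1\subset\rho$ and $\Theta(\tau)\neq0$. Then $\tau^\vee$ is a quotient of $C_c(V)$, and $\Theta(\tau\otimes\sgn)=0$.
\end{cor}
\begin{proof}
By \eqref{eq_classical} and the proposition, $\tau_0^\vee$ is a quotient of $C_c(V)$. Hence so is $\tau^\vee$ or $\tau^\vee\otimes\sgn$, and the latter is excluded. Now apply the proposition to $\tau\otimes\sgn$.
\end{proof}

\begin{prop}\label{prop_nonvan}
Let $\tau_0\in\Pk(\rho)$ be supercuspidal. Assume that $1\not\subset\rho$, or that $\tau_0$ is a quotient of $C_c(V)$. Then some $\tau$ over $\tau_0$ is $M$-distinguished for some $M$.
\end{prop}
\begin{proof}
In both cases $\tau_0$ is a quotient of $C_c(V\oplus V)$. Being supercuspidal, it is also a submodule. The pairs of vectors which span a non-degenerate plane are dense in $V\oplus V$, so evaluation at one of them is non-zero on $\tau_0$. Call this plane $V_e$. The stabilizer of the pair is the compact group $\Un(eV)$, whose image in $G'_0$ is the center of $\Un(V_e)$. Thus $\tau_0$ has a vector $v\neq0$ fixed by this center.

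The function $g\mapsto\langle gv,v\rangle$ on $\Un(V_e)$, extended by zero, is a non-zero element of $C_c(\SO(A_e))$. By the Plancherel theorem it acts non-trivially in some tempered irreducible representation of $\SO(A_e)$. Let $\xi$ be the extension of that representation which occurs in $\W_{A_e}$. Integrating matrix coefficients gives a non-zero element of the left side of \eqref{eq_Frob}.
\end{proof}

\section{A global argument}\label{sec_global}

\begin{prop}\label{prop_global}
Let $\tau$ lie over $\Pk(\rho)$. Suppose that $\pi=\theta(\tau)$ is supercuspidal, and that $\pi_{U_2,\psi_E}\neq0$ for an \'etale $E$ which is not a field. Then $\phi_\pi=\phi_\rho$.
\end{prop}

Choose a quadratic extension of number fields $\mathbb K/k$ and a place $w$ of $k$ at which it becomes $K/F$. Fix a quasi-split Hermitian space of dimension three over $\mathbb K$, and use it to define $J$ and all our groups over $k$. Let $\A$ be the adeles of $k$, and write $[S]=S(k)\backslash S(\A)$.

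The global minimal representations of the identity component of $H$ and of split $E_7$ are automorphic; see \cite[\S14]{GS3} and \cite{GRS}. We write $\Phi_\varphi$ for the smooth automorphic form attached to a vector $\varphi$. The Fourier coefficients along $N_2$ for the characters in $\Omega(k)$ do not vanish identically. Neither do those along $\mathcal N$ for the matrices of rank one.

\subsection{Globalization}

Fix a finite place $u$ which splits in $\mathbb K$, and a supercuspidal representation $\tau_u$ of $G'_0(k_u)=\PGL_3(k_u)$ which is not self-dual.

\begin{lem}\label{lem_glob}
There are cuspidal representations $\boldsymbol\pi$ of $G(\A)$ and $\boldsymbol\tau$ of $G'_0(\A)$ such that:
\begin{enumerate}[(i)]
\item $\boldsymbol\pi_w\cong\pi$ and $\boldsymbol\tau_u\cong\tau_u$;
\item $\boldsymbol\pi_v\boxtimes\boldsymbol\tau_v$ is a quotient of $\Pi_v$ at every finite place $v$;
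\item $\boldsymbol\pi$ has a non-zero Fourier coefficient along $U_2$ of type $k\times k'$, with $k'$ a quadratic field.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq_FC}, there are a vector $\varphi_w$ in the $\pi$-isotypic summand of $\Pi_w$ and $x_w\in J(k_w)$ generating $E$, with $\ell_{x_w}(\varphi_w)\neq0$. Integrating Whittaker functions over the diagonal torus, on which they have compact support, gives a non-zero invariant functional on $\tau_u^\vee$. So, again by \eqref{eq_FC}, there are $\varphi_u$ in the $\tau_u$-isotypic summand of $\Pi_u$ and $x_u$ generating $k_u^3$, with $\ell_{x_u}(\varphi_u)\neq0$.

An element of $J$ with a simple rational eigenvalue $a$ has the form $ae+(1-e)y(1-e)$, where $y\in J$ and $e$ is the orthogonal projection on the line through an anisotropic vector. Apply weak approximation to $a$, $y$ and this vector. We find $x\in J(k)$ of this form with $\ell_x(\varphi_w)\neq0$ and $\ell_x(\varphi_u)\neq0$. By approximating at one more split place, we arrange that $k[x]\cong k\times k'$ with $k'$ a field.

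By local uniqueness, the global $\psi_x$-coefficient has the factors $\ell_x$ at $w$ and $u$. We can therefore complete $\varphi_w\otimes\varphi_u$ to a vector $\varphi$ such that $\int_{[N_2]}\Phi_\varphi\,\overline{\psi_x}\neq0$. Then the function
\[
n\longmapsto\int_{[U_2]}\Phi_\varphi(n'n)\,\overline{\psi_x(n')}\,dn'
\]
on $[N_2]$ is non-zero. By strong approximation it is non-zero at some $n\in N_2(k_\infty)$. After translating $\varphi$ by this $n$, which changes neither $\varphi_w$ nor $\varphi_u$, it is non-zero at $n=1$.

The restriction of $\Phi_\varphi$ to $[G\times G_0']$ now has a non-zero $U_2$-coefficient of type $k\times k'$. It has uniform moderate growth, and it is cuspidal in both variables by the choice of $\varphi_w$ and $\varphi_u$. So it is a smooth vector in the cuspidal $L^2$-space, and its projection to some irreducible summand $\boldsymbol\pi\boxtimes\boldsymbol\tau$ still has a non-zero coefficient. This gives (i) and (iii). Pairing with cusp forms in $\boldsymbol\pi\boxtimes\boldsymbol\tau$ makes sense on the whole minimal representation, which gives (ii).
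\end{proof}

\subsection{The lift to $\PGSp_6$}

\begin{lem}\label{lem_lift}
A cuspidal representation $\boldsymbol\pi$ of $G(\A)$ with property \textnormal{(iii)} has a non-zero global theta lift to $\PGSp_6$.
\end{lem}
\begin{proof}
Choose $x\in\OO_0(k)$ generating $k'$, and an isotropic vector $y\neq0$ in $k[x]^\perp$. Let $X=X(y,x)$ be as in \eqref{eq_X}. The stabilizer of $x$ in $G$ is the quasi-split $\mathrm{SU}_3$ attached to $k'$, and the stabilizer $G_X$ of $X$ is a maximal unipotent subgroup of it.

Over $k'$, this $\mathrm{SU}_3$ becomes the subgroup generated by the long roots. So after a rational conjugation we have $Z\subset G_X\subset U_2$, and the image of $G_X$ in $U_2/Z\cong\mathrm{Sym}^3(k^2)$ is spanned over $k'$ by the cubes of two Galois conjugate vectors. Acting by $L_2(k)$, we may assume that these vectors represent the two irrational zeros of the cubic form in (iii). The corresponding character is then trivial on $G_X(\A)$. Hence some $f\in\boldsymbol\pi$ has a non-zero period
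\[
f_X(g)=\int_{[G_X]}f(hg)\,dh .
\]

Suppose that the lift vanishes. Let $\Phi_{\varphi,X'}$, for $X'\in\mathbb J(k)$, be the Fourier coefficients along $\mathcal N$. Then for all $\varphi$ and all $n\in\mathcal N(\A)$,
\[
0=\int_{[G]}\Phi_\varphi(gn)\overline{f(g)}\,dg=\int_{[G]}\sum_{X'}\psi(\langle g^{-1}X',n\rangle)\,\Phi_{\varphi,X'}(g)\,\overline{f(g)}\,dg .
\]
The last expression converges absolutely, since $\sum|\Phi_{\varphi,X'}|$ has moderate growth and $f$ decreases rapidly. As a function of $n$, it is the Fourier transform of a finite measure on $\mathbb J(\A)$. This measure must be zero.

As $G_X$ is unipotent, the rational points of the orbit $G(\A)X$ form one $G(k)$-orbit. So on this orbit, which we identify with $G_X(\A)\backslash G(\A)$, the measure has the continuous density $\Phi_{\varphi,X}\,\overline{f_X}$. But we can choose $g$ with $f_X(g)\neq0$, and then $\varphi$ with $\Phi_{\varphi,X}(g)\neq0$. This is a contradiction.
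\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_global}]
Take $\boldsymbol\pi$ and $\boldsymbol\tau$ from Lemma \ref{lem_glob}. Since $\Theta(\pi)=\tau$, the component $\boldsymbol\tau_w$ has parameter $\rho$ or $\rho^\vee$. The base change of $\boldsymbol\tau$ to $\GL_3$ over $\mathbb K$ \cite{Ro} has components $\tau_u$ and $\tau_u^\vee$ above $u$. It is therefore cuspidal and not Galois invariant, so its automorphic induction $\Psi$ to $\GL_6$ over $k$ is cuspidal \cite{AC}. The parameter of $\Psi_w$ is $\Ind_K^F\rho$, which is tempered by (A).

At almost all places, the Satake parameter of $\boldsymbol\pi$ in $\GL_7(\CC)$ is that of $\Psi\boxplus\omega_{\mathbb K/k}$. This follows from \eqref{eq_ps} at inert places, and from the matching of spherical Hecke algebras \cite[Theorem 1.1]{SW} at split places.

By Lemma \ref{lem_lift}, some theta lift of a form in $\boldsymbol\pi$ restricts to a non-zero automorphic form on $\Sp_6$; it has an infinitesimal character by \cite{Li}. Let $\Sigma$ be an irreducible quotient of the representation it generates. Then $\Sigma_w$ is a summand of $\theta_7(\pi)|_{\Sp_6}$. By \cite{SW}, the Satake parameters of $\Sigma$ are also those of $\Psi\boxplus\omega_{\mathbb K/k}$.

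By \cite{La}, $\Sigma$ is a constituent of a representation induced from a cuspidal representation of a Levi subgroup. If this Levi subgroup were proper, the transfer of $\Sigma$ to $\GL_7$ given by \cite{Ar} would have two cuspidal constituents of the same degree. This contradicts the uniqueness of isobaric decompositions \cite{JS}. So $\Sigma$ is isomorphic to a cuspidal representation, and its Arthur parameter is $\Psi\boxplus\omega_{\mathbb K/k}$. By \cite[Theorem 1.5.2]{Ar}, $\Sigma_w$ lies in the tempered packet of $\phi_\rho$. Hence $\phi_\pi=\phi_\rho$.
\end{proof}

\section{The correspondence}\label{sec_main}

We can now state the main result.

\begin{thm}\label{thm_main}
Let $\pi\in\Irr(G)$, and let $\tau\in\Irr(G')$ lie over $\tau_0\in\Pk(\rho)$.
\begin{enumerate}[(i)]
\item $\Theta(\pi)\neq0$ if and only if $\omega\subset\phi_\pi$.
\item If $1\not\subset\rho$, then $\Theta(\tau)\neq0$. If $1\subset\rho$, then $\Theta(\tau)\neq0$ if and only if $\tau^\vee$ is a quotient of $C_c(V)$, and in that case $\Theta(\tau\otimes\sgn)=0$.
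\item The map $\theta$ is a bijection from the representations over $\Pk(\rho)$ with non-zero lift onto the packet $\Pk(\phi_\rho)$, where $\phi_\rho=\Ind_K^F\rho\oplus\omega$.
\item Suppose that $\phi_\rho$ is discrete. Then $\eta_{\theta(\tau)}$ restricts to $\eta_{\tau_0}$ on $\mathcal S_\rho$. If $\tau$ is supercuspidal, then it is $M$-distinguished for some $M$, and $\eta_{\theta(\tau)}=\varepsilon_M$ for every such $M$.
\end{enumerate}
\end{thm}

The proof has three steps.
\begin{enumerate}[1)]
\item In \S\ref{subs_nc} we treat non-supercuspidal $\tau$, using Jacquet modules.
\item In \S\ref{subs_disc} we treat discrete $\phi_\rho$, using Sections \ref{sec_FJ}--\ref{sec_global} and a count.
\item In \S\ref{subs_end} we treat the case $1\subset\rho$ and check surjectivity.
\end{enumerate}

\subsection{Non-supercuspidal representations}\label{subs_nc}

\begin{lem}\label{lem_temp}
If $\tau_0$ is tempered, then every constituent of $\Theta_0(\tau_0)$ is tempered.
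\end{lem}
\begin{proof}
Let $\sigma$ be an irreducible quotient of $r_{Q_i}(\Theta_0(\tau_0))$, with central character of absolute value $|\cdot|^a$. By Casselman's criterion it suffices to show that $a\geq0$. Some piece of the filtration in (D) maps non-trivially to $\sigma\boxtimes\tau_0$. It is not of kind (a), as $\tau_0$ is not trivial. If it is of kind (c), then $a=0$. If it is of kind (b), second adjointness gives a non-zero map $Y\to\sigma\boxtimes\chi$, where $\chi$ is an exponent of $\tau_0$ along the opposite Borel subgroup. Then $s(\chi)\leq0$ and $ma+2s(\chi)=0$, so $a\geq0$.
\end{proof}

\begin{prop}\label{prop_nc}
Let $\tau_0\in\Pk(\rho)$ be non-supercuspidal, and let $\tau$ lie over it.
\begin{enumerate}[(i)]
\item $\Theta_0(\tau_0)\neq0$. If $1\not\subset\rho$, then $\Theta(\tau)\neq0$.
\item If $\Theta(\tau)\neq0$, then $\theta(\tau)\in\Pk(\phi_\rho)$. If moreover $\tau$ is tempered, then $\Theta(\tau)$ is irreducible.
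\end{enumerate}
Furthermore, for unitary $\chi$, every summand of $I_1(\nu(\chi))$ occurs in the correspondence.
\end{prop}
\begin{proof}
If $\tau_0=\LQ I(\chi)$, the claims follow from (E). Note that only one $\tau$ lies over $\tau_0$ when $\chi\neq\chi^c$.

Let $\tau_0$ be a summand of $I(\chi)$ with $\chi$ unitary. By \eqref{eq_ps}, $I_1(\nu(\chi))$ is the direct sum of the $\Theta(\tau)$, with $\tau$ running over the summands of $\Ind_{G'_0}^{G'}I(\chi)$. It is semisimple, so each $\Theta(\tau)$ is irreducible or zero by (A). It remains to compare lengths, using \S\ref{subs_ps}.
\begin{itemize}
\item Let $\chi\neq\chi^c$. Then $\Ind_{G'_0}^{G'}I(\chi)$ has length two if $I(\chi)$ reduces, or if $I(\chi)\cong I(\chi^c)$, which means $\chi^2=1$. Otherwise it is irreducible. Thus it has the same length as $I_1(\nu(\chi))$, and every $\tau$ lifts.
\item Let $\chi=\chi^c$. Then $I(\chi)$ has the same length as $I_1(\nu(\chi))$. By Corollary \ref{cor_van}, at most one $\tau$ over each summand of $I(\chi)$ lifts. So exactly one does.
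\end{itemize}

Finally let $\tau_0=\delta(\chi)$. Then $\Theta_0(\tau_0)$ is a quotient of $\Theta_0(I(\chi))$. It is generic by (B), and its constituents are tempered by Lemma \ref{lem_temp}. In the first three rows of the table, \eqref{eq_ps} forces $\Theta_0(\tau_0)=D(\chi)$. In rows one and three $\rho\not\cong\rho^\vee$, so $\tau$ is unique. In row two $1\subset\rho$.

In the last row $\tau_0$ is the Steinberg representation. By \eqref{eq_ps1}, the irreducible representation $\Theta(\pi_-)$ has a non-zero $G'_0$-map to $I(|\cdot|_K)$, so it lies over $\tau_0$. Now \eqref{eq_ps1} gives $\Theta_0(\tau_0)=D(|\cdot|_K)\oplus\pi_-$. By (A), these two summands are the lifts of the two extensions of $\tau_0$. The parameter of $\pi_-$ is $\phi_\rho$, by (C) and Proposition \ref{prop_global}.
\end{proof}

\subsection{Discrete parameters}\label{subs_disc}

\begin{lem}\label{lem_sc}
Let $\tau$ be supercuspidal, $M$-distinguished, and over $\Pk(\rho)$. Then $\theta(\tau)\in\Pk(\phi_\rho)$. If $1\not\subset\rho$, then $\eta_{\theta(\tau)}=\varepsilon_M$.
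\end{lem}
\begin{proof}
By (A) and Proposition \ref{prop_FJ6}, $\pi=\Theta(\tau)$ is irreducible and $\FJ(\pi)\neq0$. Suppose that $\pi$ is supercuspidal. Then $\phi_\pi=\phi_\rho$ by Lemma \ref{lem_FJE} and Proposition \ref{prop_global}, and $\eta_\pi=\varepsilon_M$ by Propositions \ref{prop_FJ6} and \ref{prop_labelG}.

Suppose that $\pi$ is not supercuspidal. In (D), only the piece (c) can have a supercuspidal $G'_0$-quotient. So $r_{Q_1}(\pi)=0$, and $\pi\subset I_2(\sigma)$ with $\sigma$ supercuspidal of central character $\omega$. By (E) and (A), $\rho=\phi_\sigma|_{WD_K}\oplus1$. As $\phi_\sigma^\vee\cong\phi_\sigma\otimes\omega$, formula \eqref{eq_Levi} gives $\phi_\pi=\phi_\rho$.
\end{proof}

\begin{prop}\label{prop_disc}
Suppose that $\phi=\phi_\rho$ is discrete. Then every $\tau$ over $\Pk(\rho)$ has a non-zero lift, and parts \textnormal{(iii)} and \textnormal{(iv)} of Theorem \ref{thm_main} hold for $\rho$.
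\end{prop}
\begin{proof}
\emph{Case 1: $\rho\not\cong\rho^\vee$.} Induction is a bijection from $\Pk(\rho)$ to the set of $\tau$ over it, and $\mathcal S_\phi=\mathcal S_\rho$. A supercuspidal $\tau$ is $M$-distinguished for some $M$, by Proposition \ref{prop_nonvan}. By Lemma \ref{lem_sc} and Proposition \ref{prop_labelU}, it lifts to the member of $\Pk(\phi)$ with label $\varepsilon_M=\eta_{\tau_0}$. A non-supercuspidal $\tau$ lies over some $\delta(\chi)$ and lifts to $D(\chi)$. Both are generic, so both labels are trivial. Thus $\theta$ preserves labels, and it is a bijection.

We record a consequence which makes no reference to $K$ in its conclusion:
\begin{equation}\label{eq_all}
\text{in Case 1, if $\phi$ is trivial on $\SL_2(\CC)$, then every character of $\mathcal S_\phi$ is some $\varepsilon_M$.}
\end{equation}

\emph{Case 2: $\rho\cong\rho^\vee$, and $\rho$ is non-trivial on $\SL_2(\CC)$.} Then $\rho$ appears in the table of \S\ref{subs_ps}, and since $1\not\subset\rho$ we have $\rho=S_3$. So $\mathcal S_\rho$ is trivial and $|\mathcal S_\phi|=2$. By Proposition \ref{prop_nc}, the two extensions of the Steinberg representation lift to the two members of $\Pk(\phi)$.

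\emph{Case 3: $\rho\cong\rho^\vee$, and $\rho$ is trivial on $\SL_2(\CC)$.} We claim that, here too, every character of $\mathcal S_\phi$ is some $\varepsilon_M$. The trivial character is obtained from $M=1\oplus1$. Let $\mu\subset\phi$ be one-dimensional, so that $\mu^2=1$, and take $M=\mu S_2$. For $a\in\mathcal S_\phi$, the representation $N=\phi^a\otimes\mu$ of $W_F$ is orthogonal with trivial determinant. Hence
\[
\varepsilon_M(a)=\varepsilon(\tfrac12,N,\psi)^2\,\det(-\mathrm{Frob}\mid N^{I_F})=(-1)^{\dim N^{W_F}},
\]
where $I_F$ is the inertia group. Thus $\varepsilon_M$ is the character by which $\mathcal S_\phi$ acts on the line $\mu$.

Write $|\mathcal S_\phi|=2^r$; by Lemma \ref{lem_S}, $r\geq1$. An involution in $G_2(\CC)$ has trace $-1$ on $\CC^7$. So each character of $\mathcal S_\phi$ occurs in $\CC^7\oplus1$ with multiplicity $2^{3-r}$, and $r\leq3$.
\begin{itemize}
\item If $r=1$, then $\mathcal S_\rho$ is trivial, so $\mathcal S_\phi$ acts on the line $\omega$ by its non-trivial character.
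\item If $r=3$, each non-trivial character occurs once in $\CC^7$, so its eigenline is $W_F$-stable.
\item If $r=2$, the vectors fixed by $\mathcal S_\phi$ form a $W_F$-stable non-isotropic line. Since $1\not\subset\phi$, this line defines a quadratic field extension $K'/F$. Then $\phi=\phi_{\rho'}$ for a parameter $\rho'$ of the unitary group attached to $K'$, and $\mathcal S_{\rho'}=\mathcal S_\phi$. By Lemma \ref{lem_S}, $\rho'$ is not self-dual. So \eqref{eq_all}, applied to $K'$, gives the claim.
\end{itemize}
This proves the claim. Every $\tau$ over $\Pk(\rho)$ is supercuspidal. By the claim, Proposition \ref{prop_labelU}(i) and Lemma \ref{lem_sc}, each member of $\Pk(\phi)$ is the lift of an $M$-distinguished $\tau$ over $\Pk(\rho)$, for some $M$. This accounts for $|\mathcal S_\phi|=2|\Pk(\rho)|$ distinct representations over $\Pk(\rho)$, hence for all of them. Part (iv) now follows from Lemma \ref{lem_sc} and Proposition \ref{prop_labelU}(ii).
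\end{proof}

\subsection{End of the proof}\label{subs_end}

Part (iv) of Theorem \ref{thm_main} has just been proved. If $1\not\subset\rho$, then either $\tau$ is not supercuspidal or $\phi_\rho$ is discrete. By Propositions \ref{prop_nc} and \ref{prop_disc}, $\tau$ lifts to a member of $\Pk(\phi_\rho)$.

Let $1\subset\rho$. One direction of (ii) is Corollary \ref{cor_van}. Conversely, suppose that $\tau^\vee$ is a quotient of $C_c(V)$. Then $\Theta(\tau\otimes\sgn)=0$ by Proposition \ref{prop_van}. On the other hand, some representation over $\tau_0$ lifts to a member of $\Pk(\phi_\rho)$. For non-supercuspidal $\tau_0$ this is Proposition \ref{prop_nc}. A supercuspidal $\tau_0$ is itself a quotient of $C_c(V)$, by complex conjugation, so Proposition \ref{prop_nonvan} and Lemma \ref{lem_sc} apply. The representation which lifts can only be $\tau$. This proves (ii), and shows that $\theta(\tau)\in\Pk(\phi_\rho)$ whenever $\Theta(\tau)\neq0$. In particular the condition in (i) is necessary.

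Now suppose that $\omega\subset\phi_\pi$. If $\phi_\pi$ is discrete, then $\pi$ occurs by Proposition \ref{prop_disc}. Otherwise we use \eqref{eq_Levi}, noting that $\omega\subset\mathrm{Ad}\,\phi_\sigma$ exactly when $\sigma$ is some $\nu(\chi)$. If $\pi$ is a Langlands quotient for $Q_2$ or for the Borel subgroup, the only bounded summand of $\phi_\pi$ is trivial. So three possibilities remain:
\begin{itemize}
\item $\pi=\LQ I_1(\nu(\chi))$ with $s(\chi)>0$;
\item $\pi\subset I_1(\nu(\chi))$ with $\chi$ unitary;
\item $\pi\subset I_2(\sigma)$, with $\sigma$ a discrete series of central character $\omega$.
\end{itemize}
In each case $\pi$ occurs, by (E) or by Proposition \ref{prop_nc}. This proves (i). Finally, $\theta$ is injective and $\phi_\rho$ determines $\{\rho,\rho^\vee\}$, so (iii) follows. \qed

\begin{rem}
These results name $\theta(\tau)$ in every case. For supercuspidal $\tau$ with $\phi_\rho$ discrete, this is part (iv). In all other cases, either $\theta(\tau)=D(\chi)$, or $\Pk(\phi_\rho)$ is a singleton, or it consists of one generic and one non-generic tempered representation. In the last situation $\Theta(\tau)$ is irreducible, so by (B) it is the generic one exactly when $\tau$ has a Shalika functional.

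For example, take $\rho$ from the first row of the table. The supercuspidal member of $\Pk(\rho)$ is the representation whose lift is studied in \cite{AHRR,BHLS}. That lift is the non-generic member of the $L$-packet of $\delta_Q(\nu(\chi_0))$.
\end{rem}

\section{Big theta lifts}

\begin{thm}\label{thm_big}
\begin{enumerate}[(i)]
\item If $\tau\in\Irr(G')$ is tempered, then $\Theta(\tau)$ is irreducible or zero.
\item Let $\tau$ lie over $\LQ I(\chi)$, with $s(\chi)>0$ and $\Theta(\tau)\neq0$. Then
\[
\Theta(\tau)\cong\begin{cases}I_1(\nu(\chi))&\text{if $I(\chi)$ is irreducible,}\\ I_1(\nu(\chi))/D(\chi)&\text{otherwise.}\end{cases}
\]
\item For every $\pi\in\Irr(G)$ other than $\pi_+$, the lift $\Theta(\pi)$ is irreducible or zero. The lift $\Theta(\pi_+)$ is the standard module $I(|\cdot|_K)^+$, of length two.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is contained in (A) and Proposition \ref{prop_nc}.

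\smallskip
(ii) The representation $\tau_0=\LQ I(\chi)$ embeds in $I((\chi^c)^{-1})$. By \eqref{eq_ps}, $\Theta_0(\tau_0)$ is a quotient of the standard module $I_1(\nu(\chi))$. It is therefore indecomposable and equal to $\Theta(\tau)$. If $I(\chi)$ is irreducible, it is the whole standard module. Otherwise $\tau_0$ is not generic, so by (B) the lift is a quotient of $I_1(\nu(\chi))/D(\chi)$. The latter is irreducible unless $\chi=|\cdot|_K$.

In that case $\tau_0$ is trivial, and we must show that $\pi_1$ and $\pi_2$ occur. By (D), $\Theta(\tau)$ maps non-trivially to $I_2(\omega|\det|^{1/2})$. The map is onto, because its image has the quotient $\pi_+$. We now compare Fourier coefficients, as is done for the split pairs in \cite{BGS}. Let $E=F^3$. The $\psi_E$-coinvariants of $I_2(\omega|\det|^{1/2})$ are one-dimensional, since only the open Bruhat cell contributes. By \eqref{eq_FC}, the dimension of $\Theta(\tau)_{U_2,\psi_E}$ is the number of $\Un(V)$-orbits of ordered decompositions of $V$ into orthogonal lines. These orbits correspond to triples in $F^\times/N_{K/F}(K^\times)$ with a given product, so there are four. Hence the map has a non-zero kernel, which can only be $\pi_2$.

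\smallskip
(iii) Assume $\Theta(\pi)\neq0$. By Frobenius reciprocity,
\begin{equation}\label{eq_exp}
\chi\text{ occurs in }r_{B'}(\Theta(\pi))\iff\pi\text{ is a quotient of }\Theta_0(I(\chi)).
\end{equation}
First let $\pi=\LQ I_1(\nu(\chi))$. By (E), $\Theta(\pi)$ is irreducible unless $I(\chi)$ reduces and $\Theta(\pi)=I(\chi)^+$. For reducible $I(\chi)$, this equality holds exactly when the exponent $\chi$ of $\delta(\chi)$ occurs. If $\chi=|\cdot|_K$, it does occur, by \eqref{eq_ps1}. In the other three rows of the table, $\Theta_0(I(\chi))$ is the contragredient of $I_1(\nu(\chi))$. Its only irreducible quotient is tempered, so $\chi$ does not occur.

Now let $\pi$ be tempered. Since $\Theta(\pi)$ is indecomposable, all its constituents have the cuspidal support of $\theta(\pi)$. If $\theta(\pi)$ is supercuspidal, we are done. For $s(\chi)<0$, the representation $\Theta_0(I(\chi))$ is a standard module with non-tempered quotient. So by \eqref{eq_exp}, all exponents of $\Theta(\pi)$ satisfy $s(\chi)\geq0$. If $\theta(\pi)$ lies over some $\delta(\chi)$, they are all strictly positive. Then $\Theta(\pi)$ has square-integrable matrix coefficients, so it is semisimple, hence irreducible.

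There remains the case where $\theta(\pi)$ lies over a summand of $I(\chi)$ with $\chi$ unitary. Then $\pi\subset I_1(\nu(\chi))$, and every constituent of $\Theta(\pi)$ has a non-zero Jacquet module. As $\pi\neq\pi_\pm$, (C) and second adjointness give
\begin{equation}\label{eq_bound}
r_{B'}(\Theta(\pi))^*\hookrightarrow\Hom_{L_1}(\widetilde\W,r_{\overline Q_1}(\pi)).
\end{equation}
For $\sigma\in\Irr(L_1)$ we have $\Hom_{L_1}(\widetilde\W,\sigma)=\Hom_{\SL_2}(C_c(K),\sigma)$. Decomposing $C_c(K)$ under $\Or(K)$ shows that the dimension of this space is the number of $\chi'$ with $\nu(\chi')\cong\sigma$. We add up \eqref{eq_bound} over the summands $\pi$ of $I_1(\nu(\chi))$, and apply the geometric lemma.
\begin{itemize}
\item Let $\chi\neq\chi^c$. The Jacquet module of $I_1(\nu(\chi))$ has constituents $\nu(\chi)$ and $\nu(\chi^{-1})$. So $\sum_\pi\dim r_{B'}(\Theta(\pi))\leq4$.
\item Let $\chi=\mu\circ N_{K/F}\neq1$, and put $(\mu_1,\mu_2,\mu_3)=(\mu,\mu^{-1}\omega,\omega)$. The constituents are the six representations $\mu_i\times\mu_j^{-1}$ with $i\neq j$. Such a representation is some $\nu(\chi')$ only if $\mu_i\mu_j=\omega$, that is, if $\{i,j\}=\{1,2\}$. So the sum is at most $2$.
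\end{itemize}
By the proof of Proposition \ref{prop_nc}, $\sum_\pi\dim r_{B'}(\theta(\pi))$ already equals $4$ in the first case and $2$ in the second. Hence $\Theta(\pi)=\theta(\pi)$.

Finally let $\chi=1$. Then $\pi=I_1(1\times\omega)$ is generic, and each constituent of $\Theta(\pi)$ is one of the two extensions of $I(1)$. In particular $K^1$ acts trivially on $r_{B'}(\Theta(\pi))$. A $K^1$-invariant function on $K$ is invariant under conjugation, so the Galois involution acts by a scalar on $\widetilde\W^{K^1}$. By \eqref{eq_bound}, it acts by a scalar on $r_{B'}(\Theta(\pi))$ as well. Thus every constituent is isomorphic to $\theta(\pi)$. By (B), $\theta(\pi)$ has a Shalika functional, while the Shalika functionals on $\Theta(\pi)$ span at most a line. So there is only one constituent.
\end{proof}

\end{document}
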